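\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[]{There is no algebraic criterion for the complement of a smooth hypersurface to be Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real polynomial $P$ on $\CC^n$ we construct an algebraic family of smooth projective fourfolds $X_s$ with smooth hypersurfaces $D_s$ such that $X_s-D_s$ is Stein if and only if $P(s)>0$. In higher dimension every semialgebraic set is a Stein locus, up to a nowhere dense set. Over a number field, the infinite places at which such a complement is Stein can be prescribed arbitrarily.
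\end{abstract}

\maketitle

\bigskip\noindent
{\bf 0. Introduction.}
Let $X$ be a complex projective manifold and let $D\subset X$ be a smooth hypersurface. Can one decide from the algebraic geometry of the pair $(X,D)$ whether $X-D$ is Stein? Affineness is sufficient, but by Serre's example it is not necessary \cite[Ch.~VI, Ex.~3.2]{hartshorne}. H\"oring and Peternell ask for necessary and sufficient criteria \cite[Problem 1.5]{hp}. They prove that the normal bundle of $D$ must be pseudoeffective, and they conjecture an algebraic criterion for canonical extensions. Criteria for affine bundles under semipositivity assumptions are given by Takakura \cite{takakura}. For singular boundaries a non-algebraic condition is already visible in the work of Ueda \cite{ueda} and Koike \cite{koike}: the convexity of a surface near a nodal rational curve with normal bundle $\alpha\in{\rm Pic}^0=\CC^*$ depends on whether $|\alpha|=1$.

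We show that the answer to the question above is no, already for affine bundles of rank two over a surface, and that any real polynomial inequality can be the condition for Steinness. Take a projective surface $B$, a line bundle $L$, and classes $a\in H^1(B,\O_B)$ and $0\ne c\in H^1(B,L)$. Under mild assumptions the affine bundle defined by $(a,c)$ is Stein if and only if
$$\int_B c_1(L)\wedge i\,\bar a\wedge a<0\, ,$$
see Corollary \ref{criterion}. The variety depends algebraically on $a$, but the inequality involves $\bar a$. This lets us prescribe the Stein members of a family (Theorem \ref{main}) and the Stein conjugates of a variety over a number field (Corollary \ref{galois} and Example \ref{example}). Over an elliptic curve, the fibre product of Serre's surface with a line bundle appears in \cite[Sect.~3.2]{hp}; there it is always Stein.

\bigskip\noindent
{\bf 1. Affine bundles.}
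Let $B$ be a projective manifold with a K\"ahler form $\omega$, and let $E$ be a vector bundle on $B$. A class $e\in H^1(B,E)$ defines an extension $0\to E\to V\to\O_B\to0$. The preimage of $1$ in the total space of $V$ is an affine bundle $W(e)\to B$, which has a holomorphic section if and only if $e=0$. With $\PP$ denoting the space of lines,
$$W(e)=\PP(V)-\PP(E)\, .$$
So $W(e)$ is the complement of a smooth hypersurface, and it is diffeomorphic to the total space of $E$. For a direct sum we have $W(e_1,e_2)=W(e_1)\times_BW(e_2)$. If $E=L$ is a line bundle, then $\PP(L)$ is a section of $\PP(V)$ with normal bundle $L^{-1}$.

We omit pull-backs from the notation. We identify real $(1,1)$-forms with hermitian forms on $(1,0)$-vectors, and we write $\Lev f$ for the Levi form, corresponding to $\ddb f$.

A class $a\in H^1(B,\O_B)$ will be identified with its antiholomorphic representative. Thus $\ell=\bar a$ is a closed holomorphic $1$-form, and
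$$T_a=i\,\ell\wedge\bar\ell$$
is a closed semipositive form with $T_a\wedge T_a=0$. The first lemma is the usual analytic description of Serre's construction.

\begin{lemma}\label{serre}
On $G=W(a)$ there are a closed holomorphic $1$-form $\nu$ and a smooth function $p:G\to\CC$, which is an affine coordinate on every fibre, such that $\partial p=\nu$ and $\dbar p=-\bar\ell$. We have
$$\ddb|p|^2=i\nu\wedge\bar\nu+T_a\, ,$$
and for every smooth function $\chi$ on $\CC$,
$$\ddb(\chi\circ p)\wedge\nu\wedge\bar\nu=\chi_{p\bar p}\,T_a\wedge\nu\wedge\bar\nu\, .$$
\end{lemma}

\proof
Write $\ell=dx_j$ on the members of an open covering of $B$. The locally constant cocycle $\bar x_j-\bar x_k$ represents $a$ up to sign. Hence $G$ has holomorphic fibre coordinates $w_j$ with $w_j-w_k=\bar x_j-\bar x_k$. Set $p=w_j-\bar x_j$ and $\nu=dw_j$. The formulas follow from the chain rule, since $\partial\dbar p=0$.
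\qed

\medskip\noindent
Now let $L$ be a line bundle with a hermitian metric and curvature form $\theta\in2\pi c_1(L)$. Let $c\in H^1(B,L)$. Fix a smooth section of $Z=W(c)$, and let $r:Z\to[0,\infty)$ be the fibrewise distance from it. We will use the decreasing function
$$F(r)=-\log r^2+1/r\, .$$

\begin{lemma}\label{levi}
There is a constant $C$ such that the following hold on $\{r\ge1\}$.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item For a tangent vector $\xi$ of $Z$ with image $v$ in $B$,
$$\bigl|\Lev(\log r^2)(\xi)+\theta(v)\bigr|\le\frac Cr\Bigl(|v|^2+|v|\,|\partial\log r^2(\xi)|\Bigr)\, .$$
\item $\ddb F(r)\ge\theta-(C/r)\,\omega$.
\end{enumerate}
\end{lemma}

\proof
(i). In each of finitely many relatively compact charts we have $r^2=|\zeta|^2e^{-\psi}$ with $\zeta=z-\sigma$. Here $z$ is a holomorphic fibre coordinate, $\sigma$ and $\psi$ are smooth functions on the base, and $\theta=\ddb\psi$. Then $|\zeta|$ is comparable to $r$, and
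$$\partial\dbar\log\zeta=-\frac{\partial\dbar\sigma}{\zeta}+\frac{\partial\zeta}{\zeta}\wedge\frac{\dbar\sigma}{\zeta}\, ,\qquad
\frac{\partial\zeta}{\zeta}=\partial\log r^2+\frac{\partial\bar\sigma}{\bar\zeta}+\partial\psi\, .$$
Since $\log r^2=\log\zeta+\log\bar\zeta-\psi$, the estimate follows.

\smallskip\noindent
(ii). Put $y=\log r^2$, so that $F(r)=-y+e^{-y/2}$ and
$$\Lev F(r)(\xi)=-\Bigl(1+\frac1{2r}\Bigr)\Lev y(\xi)+\frac1{4r}|\partial y(\xi)|^2\, .$$
Insert (i), absorb the mixed term into the last summand, and enlarge $C$.
\qed

\bigskip\noindent
{\bf 2. The situation over a surface.}
From now on $B$ is a smooth projective surface. A line bundle $L$ defines a hermitian form on $H^1(B,\O_B)$ by
$$q_L(a,a')=\int_Bc_1(L)\wedge i\,\overline{a'}\wedge a\, ,\qquad q_L(a):=q_L(a,a)=c_1(L)\cdot T_a\, .$$
We say that $a$ is \emph{positive on curves} if $T_a\cdot\Gamma>0$ for every curve $\Gamma\subset B$. This means that $\ell$ does not pull back to zero on any curve.

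We need the theorem of Demailly and P\u aun \cite{dp}: a real $(1,1)$-class $\alpha$ on a projective manifold is K\"ahler if and only if $\alpha^{\dim Y}\cdot Y>0$ for every irreducible subvariety $Y$ of positive dimension.

\begin{lemma}\label{kaehler}
Suppose that $a$ is positive on curves and that $q_L(a)>0$. Then the class $\beta_t=c_1(L)+t[T_a]$ is K\"ahler for all large $t$.
\end{lemma}

\proof
Let $H$ be ample. We have $\beta_t^2=L^2+2tq_L(a)$ and $T_a\cdot H>0$. So there is $t_0$ with $\beta_t^2>0$ and $\beta_t\cdot H>0$ for all $t\ge t_0$. Let $\beta'$ be the orthogonal projection of $\beta_{t_0}$ to ${\rm NS}(B)_\RR$. By the Hodge index theorem $\beta'^2\ge\beta_{t_0}^2>0$, and $\beta'\cdot H>0$. Hence $\beta'$ is big, that is, the sum of an ample and an effective real class. Therefore only finitely many irreducible curves satisfy $\beta_{t_0}\cdot\Gamma\le0$. Since $a$ is positive on curves, $\beta_t$ has positive degree on every curve for large $t$, and \cite{dp} applies.
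\qed

\begin{proposition}\label{stein}
Suppose that $a$ is positive on curves, that $q_L(a)<0$ and that $0\ne c\in H^1(B,L)$. Then $W(a,c)$ is Stein.
\end{proposition}

\proof
Write $T=T_a$ and $Z=W(c)=\PP(V)-D$, where $D\cong B$ is the section at infinity. By Lemma \ref{kaehler} there is $t>0$ such that $\beta=-c_1(L)+t[T]$ is K\"ahler. We claim that
$$\alpha=[D]+t[T]$$
is a K\"ahler class on the threefold $\PP(V)$. We have $\alpha|_D=\beta$, so $\alpha$ is positive on the subvarieties of $D$. For a curve $\Gamma\not\subset D$ both $D\cdot\Gamma$ and $T\cdot\Gamma$ are non-negative. The first is positive if $\Gamma$ is a fibre, and the second is positive otherwise.

From $T^2=0$ we get $\alpha^2=[D]\cdot(\alpha+t[T])$. Hence $\alpha^3=(\beta+t[T])\cdot\beta>0$. For an irreducible surface $Y\ne D$ we get
$$\alpha^2\cdot Y=(\beta+t[T])\cdot Y|_D\, ,$$
which is positive if $Y$ meets $D$. That $Y$ does meet $D$ follows from the trace argument, as in \cite{brenner}. Indeed, otherwise $Y\subset Z$ is finite and surjective over $B$. The barycentres of its fibres then define a holomorphic section of $Z$, contrary to $c\ne0$. By \cite{dp} the claim is proved.

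By the $\partial\dbar$-lemma $\O(D)$ has a metric whose curvature form $\Theta$ satisfies $\Theta+2\pi tT>0$. Let $s_D$ be the canonical section. The function
$$\varphi=-\log\|s_D\|^2+2\pi t|p|^2$$
is an exhaustion of $W(a,c)=G\times_BZ$, and Lemma \ref{serre} gives
$$\ddb\varphi=(\Theta+2\pi tT)+2\pi t\,i\nu\wedge\bar\nu\, .$$
The first summand is the pull-back of a positive form on $Z$. The second is semipositive, and positive along the fibres of $W(a,c)\to Z$. So $\varphi$ is strictly plurisubharmonic, and $W(a,c)$ is Stein by Grauert's theorem \cite{grauert}.
\qed

\medskip\noindent
The converse must exclude holomorphic functions of arbitrary growth, also when $q_L(a)=0$. We use the Hartogs radius of a sublevel set.

\begin{proposition}\label{nonstein}
Suppose that $q_L(a)>0$, or that $q_L(a)=0$ and $q_L(a,\cdot)\ne0$. Let $c\in H^1(B,L)$. Then every holomorphic function on $W=W(a,c)$ is constant on the fibres of $W\to G=W(a)$. In particular $W$ is not Stein.
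\end{proposition}

\proof
Assume that $f$ is a holomorphic function which is not constant on all fibres. By the identity theorem it is non-constant, and so unbounded, on the fibre over some point of $\{|p|<1\}\subset G$. Put $\varphi=|f|^2$. Let $\gamma$ be a regular value of $\varphi$, so large that $\varphi<\gamma$ on $\{|p|\le5,\ r\le2\}$. For $g\in G$ with $|p(g)|<5$ set
$$R(g)=\inf\{r(x):x\in W_g,\ \varphi(x)\ge\gamma\}\in(2,\infty]\, ,\qquad u(g)=F(R(g))\, ,$$
where $F(\infty)=-\infty$. The function $u$ is negative and upper semicontinuous, and it is not identically $-\infty$ on $\{|p|\le1\}$. The constants $C,C_1,C_2$ below do not depend on $\gamma$.

\smallskip\noindent
\emph{Step 1. On every open set where $R\ge R_0$ we have}
\begin{equation}\label{qpsh}
\ddb u\ge\theta-(C/R_0)\,\omega\, .
\end{equation}
An upper semicontinuous function is plurisubharmonic if every $C^2$ function touching it from above has a semipositive Levi form at the point of contact, see \cite[Sect.~1]{egz}. The right hand side of (\ref{qpsh}) has local potentials. So it is enough to prove the inequality for a $C^2$ function $\psi\ge u$ at a point $g_0$ with $\psi(g_0)=u(g_0)$.

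Choose $x_0$ over $g_0$ with $r(x_0)=R(g_0)$ and $\varphi(x_0)=\gamma$. The restriction of $\Phi=F(r)-\psi$ to $\{\varphi\ge\gamma\}$ has a local maximum at $x_0$, and $\partial\Phi(x_0)$ does not vanish along the fibre. Hence $d\Phi=-\lambda\,d\varphi$ at $x_0$ for some $\lambda>0$, and the Hessian of $\Phi+\lambda\varphi$ is seminegative on the tangent space of $\{\varphi=\gamma\}$. It follows that $\Lev\Phi\le-\lambda\Lev\varphi\le0$ on $\ker\partial\Phi(x_0)$. On this kernel we therefore have $\Lev\psi\ge\Lev F(r)$. The kernel maps isomorphically onto the tangent space of $G$ at $g_0$, so Lemma \ref{levi}(ii) gives (\ref{qpsh}).

\smallskip\noindent
\emph{Step 2. Estimates for $u$.}
Let $M(\rho)$ be the maximum of $u$ on $\{|p|\le\rho\}$, and put $m=-M(1)$. Then $m$ is finite, and $m\to\infty$ as $\gamma\to\infty$. We may assume $m\ge1$. Since $\theta$ and $\omega$ come from $B$, Step 1 shows that $u$ is subharmonic, or identically $-\infty$, on each fibre of $\{|p|<5\}\to B$. The three circles theorem gives
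$$M(2)\le\tfrac12\bigl(M(1)+M(4)\bigr)\le-m/2\, .$$
Thus $R\ge e^{m/4}$ on $\{|p|<2\}$, and on this set
\begin{equation}\label{small}
\ddb u\ge\theta-Ce^{-m/4}\omega\, .
\end{equation}
On the connected manifold $\{|p|<2\}$ the functions $u/m$ are negative, their Levi forms are uniformly bounded below, and their maximum on $\{|p|\le1\}$ is $-1$. Such a family is bounded in $L^1_{\rm loc}$, by the compactness theorem for subharmonic functions \cite[Thm.~3.2.12]{hoermander}. So for a fixed volume form on $G$,
\begin{equation}\label{lone}
\int_{\{|p|\le1\}}|u|\le C_1m\, .
\end{equation}

\smallskip\noindent
\emph{Step 3. A test form.}
By hypothesis there are $a'\in H^1(B,\O_B)$ and $\delta>0$ such that $q_L(a+\varepsilon a')\ge\delta\varepsilon$ for all small $\varepsilon>0$. Let $\chi\ge0$ be a smooth function with compact support in the unit disc and $\int_\CC\chi\,i\,dw\wedge d\bar w=1$. Then
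$$\Xi=\chi(p)\,T_{a+\varepsilon a'}\wedge i\nu\wedge\bar\nu$$
is a positive $(2,2)$-form with compact support in $\{|p|<1\}$. By Lemma \ref{serre},
$$\ddb\Xi=\chi_{p\bar p}\,T_a\wedge T_{a+\varepsilon a'}\wedge i\nu\wedge\bar\nu
=\varepsilon^2\chi_{p\bar p}\,T_a\wedge T_{a'}\wedge i\nu\wedge\bar\nu\, .$$
For a $(1,1)$-form $\eta$ on $B$, integration along the fibres gives $\int_G\eta\wedge\Xi=\int_B\eta\wedge T_{a+\varepsilon a'}$. We pair (\ref{small}) with $\Xi$ and use (\ref{lone}):
\begin{align*}
2\pi\delta\varepsilon\le\int_G\theta\wedge\Xi
&\le\int_Gu\,\ddb\Xi+Ce^{-m/4}\int_G\omega\wedge\Xi\\
&\le C_2\bigl(\varepsilon^2m+e^{-m/4}\bigr)\, .
\end{align*}
For $\varepsilon=m^{-2}$ this says $2\pi\delta\le C_2(m^{-1}+m^2e^{-m/4})$, which is false for large $\gamma$.
\qed

\begin{corollary}\label{criterion}
Suppose that $a$ is positive on curves, that $q_L(a,\cdot)\ne0$ and that $0\ne c\in H^1(B,L)$. Then $W(a,c)$ is Stein if and only if $q_L(a)<0$.
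\end{corollary}

\proof
Combine Propositions \ref{stein} and \ref{nonstein}.
\qed

\medskip\noindent
Using several line bundles, we can also express a disjunction of inequalities.

\begin{proposition}\label{several}
Suppose that $a$ is positive on curves. Let $0\ne c_j\in H^1(B,L_j)$ for $j=1,\ldots,k$, and let $W=W(a,c_1,\ldots,c_k)$.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item If $q_{L_j}(a)<0$ for some $j$, then $W$ is Stein.
\item If $q_{L_j}(a)>0$ for all $j$, then $W$ is not Stein.
\end{enumerate}
\end{proposition}

\proof
(i). $W$ is an affine bundle over $W(a,c_j)$, which is Stein by Proposition \ref{stein}. By Theorem B it has a section. So $W$ is the total space of a vector bundle over a Stein manifold, hence Stein.

\smallskip\noindent
(ii). By Lemma \ref{kaehler} there are metrics on the $L_j$ and numbers $t,\delta>0$ such that the curvature forms satisfy $\theta_j+tT_a\ge\delta\omega$. Let $r_j$ be the corresponding distance functions. Let $C$ be a common constant for Lemma \ref{levi}, and fix $\rho>\max(1,C/\delta)$.

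Suppose that $\varphi$ is a smooth strictly plurisubharmonic function on $W$. Let $x$ be a point where $\varphi$ attains its maximum on the compact set $\{|p|\le1,\ r_1\le\rho,\ldots,r_k\le\rho\}$. Write the constraints which are active at $x$ by means of the functions $|p|^2$ and $\log r_j^2$. Their differentials are independent, as one sees by restricting to the fibre.

Choose a tangent vector $v\ne0$ of $B$, at the image of $x$, with $\ell(v)=0$. Lift it to a vector $\xi$ at $x$ with $\nu(\xi)=0$ and with $\partial\log r_j^2(\xi)=0$ for every active $j$. By Lemma \ref{serre} we have $\partial|p|^2(\xi)=0$ and $\Lev|p|^2(\xi)=0$. For active $j$, Lemma \ref{levi}(i) gives
$$\Lev(\log r_j^2)(\xi)\le(-\delta+C/\rho)|v|^2<0\, .$$
By the second order condition at a constrained maximum, $\Lev\varphi(\xi)$ is at most a non-negative combination of these Levi forms. So $\Lev\varphi(\xi)\le0$, a contradiction.
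\qed

\bigskip\noindent
{\bf 3. Prescribing the Stein locus.}

\begin{lemma}\label{realize}
Let $P_1,\ldots,P_k$ be real polynomials on $\CC^n=\RR^{2n}$. Then there are a smooth projective surface $B$, line bundles $L_j$ with $H^1(B,L_j)\ne0$, and a complex polynomial map $a:\CC^n\to H^1(B,\O_B)$ with the following properties. For all $s$ the class $a(s)$ is positive on curves, and for all $j$
$$q_{L_j}(a(s))=-P_j(s)\, ,\qquad q_{L_j}(a(s),\cdot)\ne0\, .$$
\end{lemma}

\proof
Because of $4\,{\rm Re}(f\bar h)=|f+h|^2-|f-h|^2$ there are complex polynomials $f_1=1,f_2,\ldots,f_d$, $d\ge2$, and vectors $b_l\in\RR^k$ such that
$$-(P_1,\ldots,P_k)=\sum_{l=1}^d|f_l|^2\,b_l\, .$$
Put $g=d(k+1)$, and let $K_0$ be a totally real number field of degree $g$ with embeddings $\sigma_1,\ldots,\sigma_g$. A very general polarized abelian variety $(A,H)$ of dimension $g$ with real multiplication by $K_0$ has ${\rm End}(A)\otimes\QQ=K_0$, so it is simple \cite[Ch.~9]{bl}. There are linear coordinates $z_1,\ldots,z_g$ on its universal cover in which ${\rm NS}(A)_\QQ$ consists of the classes
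$$H_x=\frac i2\sum_\mu\sigma_\mu(x)\,dz_\mu\wedge d\bar z_\mu\, ,\qquad x\in K_0\, ,$$
and $H=H_1$, see \cite[Sect.~5.2 and 9.2]{bl}. Let $B$ be the intersection of $g-2$ general members of $|3H|$. For a curve $\Gamma\subset B$, the Jacobian of its normalization maps onto $A$, because $A$ is simple. So every non-zero form $a=\sum a_\mu d\bar z_\mu$ restricts to a class on $B$ which is positive on curves. For such $a$ we have
$$\int_BH_x\wedge T_a=3^{g-2}\int_AH_x\wedge T_a\wedge H^{g-2}
=c_0\sum_\mu\sigma_\mu({\rm Tr}\,x-x)\,|a_\mu|^2$$
with a constant $c_0>0$. The map $x\mapsto{\rm Tr}\,x-x$ is a bijection of $K_0$, since $g>1$.

Divide $\{1,\ldots,g\}$ into blocks $I_1,\ldots,I_d$ of size $k+1$. As $K_0$ is dense in $\RR^g$, there are $e_1,\ldots,e_k\in K_0$ such that for each $l$ the points
$$y_\mu=(\sigma_\mu(e_1),\ldots,\sigma_\mu(e_k))\in\RR^k\, ,\qquad\mu\in I_l\, ,$$
are the vertices of a simplex with $0$ in its interior. For sufficiently divisible $N>0$ we get line bundles $L_j$ on $B$ with
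$$q_{L_j}(a)=Nc_0\sum_\mu\sigma_\mu(e_j)\,|a_\mu|^2\, .$$
On the span of the $d\bar z_\mu$ this form is indefinite, and it is non-degenerate because $e_j\ne0$.

Choose $a\ne0$ in this span with $q_{L_j}(a)=0$. Then $c_1(L_j)$ is orthogonal to the non-zero isotropic class $[T_a]$. It is not a multiple of $[T_a]$, since then $q_{L_j}$ would be semidefinite. The Hodge index theorem gives $L_j^2<0$. For large $N$, Riemann--Roch now gives $\chi(L_j)<0$, hence $H^1(B,L_j)\ne0$.

Fix such an $N$. By the choice of the $y_\mu$ we can write $b_l=Nc_0\sum_{\mu\in I_l}\gamma_\mu y_\mu$ with all $\gamma_\mu>0$. Set
$$a(s)=\sum_{l=1}^d\ \sum_{\mu\in I_l}\sqrt{\gamma_\mu}\,f_l(s)\,d\bar z_\mu\, .$$
This form is never zero, since $f_1=1$, and it has the required properties.
\qed

\begin{theorem}\label{main}
Let $S\subset\CC^n=\RR^{2n}$ be a semialgebraic set. Then there are a smooth projective morphism $X\to\CC^n$ of algebraic varieties and a hypersurface $D\subset X$, smooth over $\CC^n$, both with connected fibres, such that the set
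$$\Sigma=\{s\in\CC^n:\ X_s-D_s\mbox{ is Stein}\}$$
has the following properties.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item If $S=\{P>0\}$ for a real polynomial $P$, then $\Sigma=S$ and $\dim X_s=4$.
\item If $S=\{P_1>0,\ldots,P_k>0\}$, then $\Sigma=S$.
\item In general, $\Sigma$ and $S$ agree outside a proper real algebraic subset of $\RR^{2n}$.
\end{enumerate}
All the $X_s-D_s$ are affine bundles over one projective manifold, modelled on one vector bundle. In particular they are diffeomorphic.
\end{theorem}

\proof
A polynomial map $e:\CC^n\to H^1(B,E)$ is an algebraic cohomology class on $B\times\CC^n$. So the pairs $(\PP(V),\PP(E))$ belonging to the classes $e(s)$ form a family of the required kind, with complements $W(e(s))$. A finite product of such families of affine bundles is again one, over the product of the bases. Its Stein locus is the intersection of the Stein loci of the factors.

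\smallskip\noindent
(i). Apply Lemma \ref{realize} to $P$, choose $0\ne c\in H^1(B,L_1)$ and put $e(s)=(a(s),c)$. By Corollary \ref{criterion}, $W(e(s))$ is Stein if and only if $P(s)>0$.

\smallskip\noindent
(ii). Take the product of the families given by (i) for $P_1,\ldots,P_k$.

\smallskip\noindent
(iii). The set $S$ is described by sign conditions on finitely many non-zero polynomials $Q_1,\ldots,Q_k$. Let $U=\{Q_1\cdots Q_k\ne0\}$. Then $U-S$ is a finite union of sets of the form $\{P_1<0,\ldots,P_k<0\}$ with $P_j=\pm Q_j$. For each of these sets, Lemma \ref{realize} and Proposition \ref{several} give a family whose members are not Stein on that set and are Stein on the rest of $U$. The product of these families has $\Sigma\cap U=S\cap U$. If $U\subset S$, use (i) with $P=1$.
\qed

\begin{corollary}\label{galois}
Let $K$ be a number field, and let $\Sigma$ be a set of embeddings $K\to\CC$ which is stable under complex conjugation. Then there is a smooth projective fourfold $X$ over $K$ with a smooth hypersurface $D$, both geometrically connected, such that $(X-D)\otimes_{K,\sigma}\CC$ is Stein if and only if $\sigma\in\Sigma$.
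\end{corollary}

\proof
If $\Sigma$ contains all embeddings, take a hyperplane in $\PP^4$. Otherwise we use a version of the family in Theorem \ref{main}(i) which is defined over $\QQ$.

Let $(C,o)$ be an elliptic curve over $\QQ$ with ${\rm End}(C_\CC)=\ZZ$, for instance $y^2+y=x^3-x$. Let $B=C\times C$ and $L={\rm pr}_1^*\O(o)\otimes{\rm pr}_2^*\O(-o)$. By the K\"unneth formula $H^1(B,L)$ is one-dimensional; let $c$ be a generator over $\QQ$. Let $a_0$ be a generator of $H^1(C,\O_C)$ over $\QQ$, and put
$$a_\kappa={\rm pr}_1^*a_0+\kappa\,{\rm pr}_2^*a_0\, ,\qquad W_\kappa=W(a_\kappa,c)\, .$$
For $\kappa\in\CC$ we have
$$q_L(a_\kappa)=(|\kappa|^2-1)\int_CT_{a_0}\, .$$
A curve on which $\bar a_\kappa$ pulls back to zero is a translate of an elliptic curve tangent to $\ker\bar a_\kappa$. Since ${\rm End}(C_\CC)=\ZZ$, such a curve exists only for rational $\kappa$. So $W_\kappa$ is Stein if $|\kappa|<1$ and $\kappa\notin\QQ$, by Proposition \ref{stein}. It is not Stein if $|\kappa|\ge1$, by Proposition \ref{nonstein}.

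By weak approximation there is $\kappa\in K$ with $|\sigma(\kappa)|<1$ for $\sigma\in\Sigma$ and $|\sigma(\kappa)|>1$ for $\sigma\notin\Sigma$. If $\Sigma\ne\emptyset$, then both inequalities occur, so $\kappa\notin\QQ$. The variety $W_\kappa$ and its compactification are defined over $K$, and its base change along $\sigma$ is $W_{\sigma(\kappa)}$.
\qed

\begin{example}\label{example}
In the notation of the last proof, $W_{\sqrt2-1}$ is Stein. Its Galois conjugate $W_\kappa$, $\kappa=-\sqrt2-1$, has only constant holomorphic functions.

To see this, note that by Proposition \ref{nonstein} every holomorphic function $f$ on $W_\kappa$ comes from $G=W(a_\kappa)$. Each level set of $p$ is diffeomorphic to $B$, and it contains the lifts of the complex lines tangent to $\ker\bar a_\kappa$. These lines are dense in $B$, since $\kappa$ is real and irrational. By Liouville's theorem $f=h\circ p$, and $h$ is entire because $p$ is a holomorphic coordinate on each fibre. Then $0=\dbar f=-h'(p)\,a_\kappa$, so $h$ is constant.
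\end{example}

\begin{remarks}
The two pairs $(X,D)$ in Example \ref{example} differ by an automorphism of $\CC$, so they are isomorphic as pairs of abstract schemes. They have the same intersection numbers and the same nef and pseudoeffective cones of divisors, and their algebraic cohomology groups have the same dimensions. Their complements are diffeomorphic. Hence no solution of \cite[Problem 1.5]{hp} for the Stein property can be stated in these terms. Multiplying the complements by an affine space gives the same conclusion in every dimension $\ge4$.

By Theorem \ref{main}(i) the Stein locus of an algebraic family can be a ball, a spherical shell or the complement of a real algebraic hypersurface. In particular it need not be a countable union or a countable intersection of constructible sets.

Two questions remain open here. We do not know whether smooth pairs $(X,D)$ of dimension at most three can behave in this way. Nor do we know whether every open semialgebraic set is exactly a Stein locus, since Proposition \ref{several} does not treat the case $\min_j q_{L_j}(a)=0$.
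\end{remarks}

\end{document}
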